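\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\kk}{\mathbf k}
\newcommand{\p}{\mathbf p}
\newcommand{\gen}{\mathfrak g}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfj}{\mathbf j}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\Du}{D_{\mathbf u}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A short proof of Vojta's abc conjecture for tori]{A short proof of Vojta's abc conjecture\\ for algebraic tori over function fields}
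\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}: Primary 11J97; Secondary 14H05 and 11J87}

\begin{abstract}
We give a short, elementary proof of the theorem of Guo, Nguyen, Sun and Wang that establishes Vojta's generalized abc conjecture for algebraic tori and toric varieties over function fields. All of its uniformity and effectivity is retained. The proof uses no GCD theorem and no subspace theorem. Multiple zeros are counted with one auxiliary polynomial, found by linear algebra. The exceptional set is given by a closed formula, in terms of coefficients and discriminants along one-parameter subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this article is to simplify the proof of Vojta's general abc conjecture for algebraic tori over function fields, a theorem of Guo, Nguyen, Sun and Wang \cite{GNSW}. We begin with the conjecture, in the form of \cite[Conjecture 1]{GNSW}. Consider a nonsingular projective variety $X$, a big divisor $A$, and effective divisors $D_0$ and $D$ whose sum is a (reduced) normal crossings divisor. The conjecture predicts that, for each $\epsilon>0$, the $S$-integral points $P$ of $X\setminus D_0$ outside some proper closed subset satisfy
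\[
N^{(1)}_{D,S}(P)\ge h_{\mathbf K_X+D_0+D}(P)-\epsilon h_A(P)-O(1).
\]
Here $N^{(1)}_{D,S}$ is the counting function truncated at level one, and $\mathbf K_X$ is a canonical divisor. When $X$ is toric with boundary $D_0$, the class of $\mathbf K_X+D_0$ is trivial.

Throughout, $K=\kk(C)$ is the function field of a smooth projective curve $C$ of genus $\gen$ over an algebraically closed field $\kk$ of characteristic zero, and $S\subset C(\kk)$ is finite.

\begin{theorem}[{\cite[Theorem 1]{GNSW}}]\label{toric}
Let $X$ be a nonsingular projective toric variety over $K$ with boundary $D_0=X\setminus\Gm^n$. Let $D$ and $A$ be divisors on $X$ over $K$ such that $D$ is effective, $D+D_0$ has normal crossings, and $A$ is big. For each $\epsilon>0$ there is a proper closed subset $Z\subset X$, determined by $X$, $D$, $A$ and $\epsilon$, such that
\[
N_{D,S}^{(1)}(P)\ge h_D(P)-\epsilon h_A(P)-O(1)\qquad\text{for all }P\in\Gm^n(\OS)\setminus Z.
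\]
\end{theorem}

Behind Theorem \ref{toric} lies a uniform bound for the multiple zeros of a polynomial evaluated at $S$-units. Corvaja and Zannier \cite{CZ08} found such a bound for two variables and constant coefficients, and Capuano and Turchet \cite{CT} allowed coefficients in $K$. The general case is \cite[Theorem 4]{GNSW}, from which the cases of the Lang--Vojta conjecture treated in that paper are also deduced.

We prove this bound with an exceptional set that can be written down at once. For $\bfa\in\ZZ^n$ put $\|\bfa\|=\max_j|a_j|$ and $\bfx t^{\bfa}=(x_1t^{a_1},\dots,x_nt^{a_n})$. Given a nonzero polynomial or Laurent polynomial $G$ in $\bfx=(x_1,\dots,x_n)$, write
\[
G(\bfx t^{\bfa})=t^{s}\bigl(g_0(\bfx)+g_1(\bfx)t+\dots+g_e(\bfx)t^e\bigr),\qquad g_0g_e\ne0,
\]
and set
\begin{equation}\label{Phi}
\Phi_{\bfa}=\operatorname{Disc}_t(g_0+g_1t+\dots+g_et^e)\cdot\prod_{g_j\ne0}g_j ,
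\end{equation}
where the discriminant is $1$ if $e\le1$. We abbreviate $H(\bfu)=\max_j h(u_j)$. The remaining notation is recalled in Section \ref{sec:prelim}.

\begin{theorem}[{cf.\ \cite[Theorem 4]{GNSW}}]\label{main}
Given $n,d\ge1$ and $\epsilon>0$, there are effectively computable positive integers $\ell$ and $c_0$, depending only on $n$, $d$ and $\epsilon$, with the following property. Let $G\in K[x_1,\dots,x_n]$ have degree $d$ and be free of monomial factors and of repeated factors. Let $Z\subset\mathbb A^n$ be the zero locus of
\[
\Phi=\prod_{0<\|\bfa\|\le\ell}\Phi_{\bfa}.
\]
Then $\Phi\neq0$, and for each $\bfu\in(\OS^*)^n\setminus Z$ at least one of the following holds.
\begin{enumerate}
\item[{\rm(i)}] $H(\bfu)\le c_0\bigl(\tilde h(G)+\max\{1,2\gen-2+|S|\}\bigr)$.
\item[{\rm(ii)}] $G(\bfu)\ne0$, and both of the following hold:
\begin{enumerate}
\item[{\rm(a)}] $N_S(G(\bfu))-N_S^{(1)}(G(\bfu))\le\epsilon H(\bfu)$;
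\item[{\rm(b)}] if $G(0,\dots,0)\ne0$ and $\deg_{x_j}G=d$ for every $j$, then
\[
N_S^{(1)}(G(\bfu))\ge d(1-\epsilon)\,h(1,u_1,\dots,u_n).
\]
\end{enumerate}
\end{enumerate}
Moreover, {\rm(Z1)} $\Phi$ is explicitly determined by $G$ and $\epsilon$; {\rm(Z2)} $\deg\Phi\le6d^2\ell(2\ell+1)^n$; {\rm(Z3)} $\Phi$ has coefficients in $\kk$ if $G$ does; and {\rm(Z4)} for $n=2$, the set $Z\cap\Gm^2$ is a finite union of translates of one-dimensional subtori.
\end{theorem}

This contains \cite[Theorem 4]{GNSW}, with $\{\Phi\}$ as the finite set $\Sigma$ of that statement.

\begin{remark*}
Two exceptional loci in $\Gm^3$ that are not unions of finitely many translates of subgroups are exhibited in \cite{GNSW}. Both can be read off from \eqref{Phi}. For $G=1+2x_1-x_2+x_3$ and $\bfa=(1,2,2)$, the discriminant is $4(x_1^2+x_2-x_3)$. For $G=1+x_1+x_2+x_3$ and $\bfa=(1,1,1)$, the coefficient $g_1$ is $x_1+x_2+x_3$.
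\end{remark*}

The only earlier proof known to us is the one in \cite{GNSW}. Its central input is the GCD theorem of Guo, Sun and Wang \cite[Theorem 8]{GSW}, which adapts Levin's method \cite{Levin} to polynomials with nonconstant coefficients. It also uses the Brownawell--Masser inequality, builds the exceptional set in $n-1$ stages, and needs a second construction for (Z4). Among later works, \cite{GGW} applies the theorem as it stands, and \cite{RW} carries the GCD theorem and the same reduction over to parabolic Riemann surfaces. Gao \cite{Gao} proves the analogue of Theorem \ref{toric} for abelian varieties by complex-analytic methods.

Our starting point is the one used in \cite{CZ08,GSW,GNSW}: there is a derivation $\Du$ of $K[\bfx]$ with $(\Du F)(\bfu)=F(\bfu)'$, so that multiple zeros of $G(\bfu)$ are common zeros of $G(\bfu)$ and $(\Du G)(\bfu)$. In place of the GCD theorem we use a dimension count. There are about $m^n/n!$ monomials of degree at most $m$, whereas membership in the ideal $(G,\Du G)$ imposes only $O(m^{n-2})$ linear conditions. So there is a nonzero $P$ of degree at most $m$ with $P,\Du P,\dots,\Du^{r-1}P$ all in this ideal, where $r$ is much larger than $m$. Apart from a few exceptions, each multiple zero of $G(\bfu)$ is then a zero of $P(\bfu)$ of order at least $r$. Hence their number is at most about $nmH(\bfu)/r$. This works unless a monomial in $\bfu$ has small height, and in that case we eliminate a variable. The condition $\Phi(\bfu)\ne0$ survives the elimination, so no exceptional set has to be constructed during the induction.

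Several other ideas come from earlier work. The auxiliary polynomial is in the spirit of Stepanov's method \cite{Ste}. Its closest precedent is in Nevanlinna theory, in the work of Yamanoi \cite{Yam} and of Noguchi, Winkelmann and Yamanoi \cite{NWY}. They pass from a high truncation level to level one by means of sections vanishing along the jets of a subvariety of codimension two. Theorem \ref{key} below is an effective counterpart of that argument, with moving coefficients and without jet spaces. Lemma \ref{borel} is a weak form of the inequality of Brownawell--Masser \cite{BM} and Voloch \cite{Vol}, proved by Borel's device of dividing and differentiating. Lemma \ref{coprime} is essentially \cite[Lemma 18]{GSW}. Eliminating a monomial of small height by a unimodular change of variables is the reduction method of \cite{GNSW}, whose authors acknowledge Levin's contribution to it. None of these results is assumed here. The proof of Theorem \ref{main} uses only basic algebra and the degrees of principal and canonical divisors on $C$.

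Section \ref{sec:prelim} fixes notation and proves two lemmas on $\Du$. Section \ref{sec:special} treats the exceptional set. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorem \ref{toric} in Section \ref{sec:toric}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and heights}
Let $v_\p$ be the order function at $\p\in C(\kk)$, and let $\OS^*$ be the group of $f\in K^*$ with no zero or pole outside $S$. Write $z^+=\max\{z,0\}$ and $v_\p^0(f)=v_\p(f)^+$. For $f\in K^*$ put
\[
h(f)=\sum_{\p}v^0_\p(f),\quad N_S(f)=\sum_{\p\notin S}v_\p^0(f),\quad N^{(1)}_S(f)=\sum_{\p\notin S}\min\{1,v_\p^0(f)\},
\]
and put $h(0)=0$. The height $h(f)$ also counts the poles of $f$. Thus $h(f^j)=|j|h(f)$, and both $h(f+g)$ and $h(fg)$ are at most $h(f)+h(g)$. The projective height is $h(f_0,\dots,f_N)=-\sum_\p\min_jv_\p(f_j)$. It satisfies
\[
H(\bfu)\le h(1,u_1,\dots,u_n)\le nH(\bfu).
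\]

We write a Laurent polynomial as $F=\sum_{\bfi\in I_F}\alpha_\bfi\bfx^\bfi\in K[\bfx^{\pm1}]$ with all $\alpha_\bfi\ne0$. Its \emph{size} is $\max_{\bfi\in I_F}\|\bfi\|$. It is \emph{squarefree} if no square of a nonunit of $K[\bfx^{\pm1}]$ divides it. For $F\neq0$ set $v_\p(F)=\min_\bfi v_\p(\alpha_\bfi)$ and
\[
h(F)=-\sum_\p v_\p(F),\qquad\tilde h(F)=-\sum_\p\min\{0,v_\p(F)\},
\]
and set $\tilde h(0)=0$. Then
\[
\max_\bfi h(\alpha_\bfi)\le\tilde h(F)\le\sum_\bfi h(\alpha_\bfi),\qquad h(\alpha_\bfi/\alpha_\bfj)\le h(F)\le\tilde h(F),
\]
and Gauss's lemma gives $h(F_1F_2)=h(F_1)+h(F_2)$. Error terms will be measured by
\[
\Delta(F)=\tilde h(F)+\max\{1,\chi_S\},\qquad\text{where }\chi_S=2\gen-2+|S|.
\]
Note that $|S|+\tilde h(F)\le3\Delta(F)$.

In Sections \ref{sec:prelim}--\ref{sec:main}, every constant, including those implied by $\ll$ and $O(\cdot)$, is effectively computable from the numerical parameters of the statement being proved. None depends on $C$, $S$, $\bfu$ or the coefficients of the polynomials.

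\subsection{Weil functions}\label{sec:weil}
For $\bfu\in(K^*)^n$ with $F(\bfu)\ne0$, define
\[
\lambda_\p(F,\bfu)=v_\p(F(\bfu))-\min_{\bfi\in I_F}v_\p(\alpha_\bfi\bfu^\bfi),\qquad
E(F,\bfu)=\sum_{\p\in C(\kk)}\bigl(\lambda_\p(F,\bfu)-1\bigr)^+.
\]
The integers $\lambda_\p(F,\bfu)$ are nonnegative, and they do not change when $F$ is multiplied by a single term $\alpha\bfx^\bfj$. As $\sum_\p v_\p(F(\bfu))=0$, their sum is a projective height:
\begin{equation}\label{sumlambda}
\sum_\p\lambda_\p(F,\bfu)=h\bigl((\alpha_\bfi\bfu^\bfi)_{\bfi\in I_F}\bigr).
\end{equation}
Both theorems will follow from a single upper bound for $E$.

The following standard facts \cite[Chapter 10]{Lang} are needed only in Section \ref{sec:toric}. An effective divisor $D$ on a nonsingular projective variety $X$ over $K$ has local Weil functions $\lambda_{D,\p}$, and for $P\in X(K)$ not on $D$,
\[
h_D(P)=\sum_\p\lambda_{D,\p}(P)+O(1),\qquad N^{(1)}_{D,S}(P)=\sum_{\p\notin S}\min\{1,\lambda_{D,\p}(P)\}.
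\]
Another choice of Weil functions changes these sums by $O(1)$. If $D$ is the pullback of the hyperplane $y_0+\dots+y_N=0$ by a morphism $\phi:X\to\PP^N$, one may take
\begin{equation}\label{weil}
\lambda_{D,\p}(P)=v_\p(y_0+\dots+y_N)-\min_jv_\p(y_j),\qquad\phi(P)=[y_0:\dots:y_N].
\end{equation}

\subsection{The derivation associated with a tuple of $S$-units}
Let $\bfu\in(\OS^*)^n$.

\begin{definition}
Let $c\ge1$. We call $\bfu$ \emph{$c$-degenerate} for $F$ if there is $\bfb\in\ZZ^n$ with $0<\|\bfb\|\le c$ and $h(\bfu^\bfb)\le c\Delta(F)$.
\end{definition}

Suppose that $u_1\notin\kk$, which is automatic if $\bfu$ is not $c$-degenerate. The nonzero differential $\omega=du_1/u_1$ has only simple poles, all in $S$, and therefore
\begin{equation}\label{omega}
\sum_\p v_\p^0(\omega)\le\chi_S.
\end{equation}
Put $f'=df/\omega$. This is a derivation of $K$ with kernel $\kk$, and for $f\in K^*$,
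\begin{equation}\label{order}
v_\p(f')\ge v_\p(f)-1-v_\p(\omega),\quad\text{with equality if }v_\p(f)\ne0.
\end{equation}
Extend it to a derivation $\Du$ of $K[\bfx^{\pm1}]$ by $\Du x_j=(u_j'/u_j)x_j$. Explicitly,
\[
\Du F=\sum_{\bfi\in I_F}\gamma_\bfi\alpha_\bfi\bfx^\bfi,\qquad\text{where }\gamma_\bfi=\frac{(\alpha_\bfi\bfu^\bfi)'}{\alpha_\bfi\bfu^\bfi}.
\]
Thus $(\Du F)(\bfu)=F(\bfu)'$, and $\Du$ introduces no new exponents. The poles of $df/f$ are simple and lie at the zeros and poles of $f$. Together with \eqref{omega}, this gives
\begin{equation}\label{gamma}
h(\gamma_\bfi)\le2h(\alpha_\bfi)+|S|+\chi_S\le4\Delta(F),\qquad\Delta(\Du F)\le6|I_F|\,\Delta(F)
\end{equation}
for $F\ne0$.

\begin{lemma}\label{borel}
For $M,d\ge1$ there is a constant $c$ with the following property. If $F$ has $M$ terms and size at most $d$, and $\bfu\in(\OS^*)^n$ is not $c$-degenerate for $F$, then $F(\bfu)\ne0$ and
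\[
\sum_\p\bigl(\lambda_\p(F,\bfu)-M+1\bigr)^+\le c\Delta(F).
\]
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=1$ being trivial. Dividing $F$ by one of its terms at most doubles its size and does not increase $\Delta(F)$. So we may assume that $F=1+\sum_{\bfi\in J}\alpha_\bfi\bfx^\bfi$ with $|J|=M-1$ and $\mathbf 0\notin J$.

If $\gamma_\bfi=0$ for some $\bfi\in J$, then $h(\bfu^\bfi)=h(\alpha_\bfi)\le\Delta(F)$, which is excluded for large $c$. Hence $\Du F$ has exactly $M-1$ terms. By \eqref{gamma}, the induction hypothesis applies to $\Du F$ when $c$ is large. In particular $F(\bfu)'\ne0$, so $F(\bfu)\ne0$.

We claim that, for every $\p$,
\begin{equation}\label{step}
\lambda_\p(F,\bfu)\le\lambda_\p(\Du F,\bfu)+1+v_\p^0(\omega)+\sum_{\bfi\in J}v^0_\p(\gamma_\bfi).
\end{equation}
Let $\mu=\min_{\bfi\in J}v_\p(\alpha_\bfi\bfu^\bfi)$. If $\mu>0$, the left side is $0$. Otherwise it is $v_\p(F(\bfu))-\mu$, and the claim follows from \eqref{order} and
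\[
v_\p(F(\bfu)')=\lambda_\p(\Du F,\bfu)+\min_{\bfi\in J}v_\p(\gamma_\bfi\alpha_\bfi\bfu^\bfi)
\le\lambda_\p(\Du F,\bfu)+\mu+\sum_{\bfi\in J}v_\p^0(\gamma_\bfi).
\]
Now subtract $M-1$ from both sides of \eqref{step}, take positive parts, and sum over $\p$. The result is $O(\Delta(F))$ by the induction hypothesis, \eqref{omega} and \eqref{gamma}.
\end{proof}

\begin{lemma}\label{coprime}
Let $G\in K[\bfx]$ have degree $d\ge1$ and be free of monomial factors and of repeated factors. If $\bfu\in(\OS^*)^n$ is not $d$-degenerate for $G$, then $G$ and $\Du G$ are coprime in $K[\bfx]$.
\end{lemma}

\begin{proof}
Suppose that an irreducible $F=\sum\alpha_\bfi\bfx^\bfi$ divides both. As $F^2\nmid G$, the product rule gives $F\mid\Du F$. Comparing degrees, we get $\Du F=\gamma F$ with $\gamma\in K$, so $\gamma_\bfi=\gamma$ for all $\bfi\in I_F$. Since $F$ is not a monomial, it has exponents $\bfi\ne\bfj$, and then $\alpha_\bfi\bfu^\bfi/(\alpha_\bfj\bfu^\bfj)\in\kk^*$. Hence
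\[
h(\bfu^{\bfi-\bfj})=h(\alpha_\bfj/\alpha_\bfi)\le h(F)\le h(G)\le\Delta(G).
\]
As $0<\|\bfi-\bfj\|\le d$, this contradicts the hypothesis.
\end{proof}

\section{Two specialization lemmas}\label{sec:special}

Let $G$ be a nonzero Laurent polynomial. By \eqref{Phi}, a point $\bfu\in(\overline K^*)^n$ satisfies $\Phi_\bfa(\bfu)\ne0$ if and only if
\begin{enumerate}
\item[(R1)] the same powers of $t$ occur in $G(\bfu t^\bfa)$ as in $G(\bfx t^\bfa)$, and
\item[(R2)] $G(\bfu t^\bfa)$ has no multiple root $t\in\overline K^*$.
\end{enumerate}
We call $\bfu$ \emph{$\ell$-regular} for $G$ if these conditions hold whenever $0<\|\bfa\|\le\ell$.

\begin{lemma}\label{proper}
Let $G$ be squarefree and $\bfa\ne\mathbf 0$. Then $\Phi_\bfa\ne0$. If $n=2$, the zero locus of $\Phi_\bfa$ in $\Gm^2$ is a finite union of translates of the subtorus $\{(z^{a_1},z^{a_2})\}$.
\end{lemma}

\begin{proof}
The substitution $(\bfx,t)\mapsto(\bfx t^\bfa,t)$ is an automorphism of $K[\bfx^{\pm1},t^{\pm1}]$. So $G(\bfx t^\bfa)$ is squarefree in this ring, and hence in its localization $K(\bfx)[t^{\pm1}]$. As the characteristic is zero, the discriminant in \eqref{Phi} is nonzero.

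Replacing $\bfu$ by $\bfu z^\bfa$ only rescales $t$, and so does not affect (R1) or (R2). For $n=2$ the zero locus is therefore a union of translates of the subtorus. It has dimension at most one, so each translate is one of its finitely many components.
\end{proof}

For an $n$-tuple $\bfy$, let $\hat\bfy$ denote the tuple of its first $n-1$ entries.

\begin{lemma}\label{inherit}
Let $G\ne0$ have size at most $d$, and let $\bfu\in(K^*)^n$ be $\ell$-regular for $G$, where $\ell\ge(2d+1)^{n-1}$.
\begin{enumerate}
\item[{\rm(a)}] $G$ is squarefree.
\item[{\rm(b)}] Let $n\ge2$ and $G_1=G(\hat\bfx,u_n)$. Then $I_{G_1}=\{\hat\bfi:\bfi\in I_G\}$, and $\hat\bfu$ is $\ell$-regular for $G_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Kronecker's substitution. With $q=2d+1$, no $\bfb\in\ZZ^n$ with $0<\|\bfb\|\le2d$ is orthogonal to $(1,q,\dots,q^{n-1})$.

(a) Suppose that $F^2\mid G$, where $F$ has at least two terms. The difference between the largest and smallest exponent of a variable is additive in products, so $\|\bfi-\bfj\|\le2d$ for $\bfi,\bfj\in I_F$. For $\bfa=(1,q,\dots,q^{n-1})$ it follows that $F(\bfu t^\bfa)$ has at least two terms, and hence a nonzero root. This contradicts (R2).

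(b) Let $\bfa=(\hat\bfa,0)$ with $0<\|\bfa\|\le\ell$. Consider
\[
G(\bfx t^\bfa),\qquad G_1(\hat\bfx t^{\hat\bfa}),\qquad G_1(\hat\bfu t^{\hat\bfa})=G(\bfu t^\bfa).
\]
Each is a specialization of the preceding one. By (R1), the same powers of $t$ occur in all three. Thus $G_1\ne0$, and (R1) and (R2) pass from $(G,\bfu)$ to $(G_1,\hat\bfu)$. For $\hat\bfa=(1,q,\dots,q^{n-2})$, distinct $\hat\bfi$ give distinct powers of $t$. This proves the assertion on $I_{G_1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The key estimate}
We first treat tuples $\bfu$ that are not degenerate.

\begin{theorem}\label{key}
For $n,d\ge1$ and $\epsilon>0$ there is a constant $c$ with the following property. If $G\in K[\bfx^{\pm1}]$ is squarefree of size at most $d$, and $\bfu\in(\OS^*)^n$ is not $c$-degenerate for $G$, then $G(\bfu)\ne0$ and
\[
E(G,\bfu)\le\epsilon H(\bfu)+c\Delta(G).
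\]
\end{theorem}

\begin{proof}
There is nothing to prove if $G$ has one term. Otherwise, after multiplication by some $\bfx^\bfj$, we may assume that $G$ is a polynomial of degree $e$, with $1\le e\le2nd$, free of monomial factors and of repeated factors. For large $c$, Lemmas \ref{borel} and \ref{coprime} show that $G(\bfu)\ne0$ and that $G$ and $\Du G$ are coprime.

Let $L(m)=\binom{m+n}{n}$, the number of monomials of degree at most $m$. For $m\ge2e$ put
\[
\rho=L(m)-2L(m-e)+L(m-2e),\qquad r=\lceil nmL(e)/\epsilon\rceil.
\]
As a second difference of a polynomial of degree $n$, the number $\rho$ is $O(m^{n-2})$. Hence $r\rho=O(m^{n-1})$, while $L(m)\ge m^n/n!$. We fix $m$, depending only on $n$, $e$ and $\epsilon$, such that
\begin{equation}\label{count}
r\rho<L(m).
\end{equation}

\smallskip\noindent\textbf{Step 1}: the auxiliary polynomial.
Let $V\subset K[\bfx]$ be the space of polynomials of degree at most $m$, so that $\Du V\subset V$. Let
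\[
W=\{QG+R\,\Du G:\ Q,R\in K[\bfx],\ \deg Q,\deg R\le m-e\}\subset V.
\]
If $QG+R\,\Du G=0$, then $G\mid R$ by coprimality, and $R$ determines $Q$. Such pairs $(Q,R)$ therefore form a space of dimension at most $L(m-2e)$. Hence $\dim V/W\le\rho$. Define $V_0=V$ and
\[
V_j=\{P\in V:\ P,\Du P,\dots,\Du^{j-1}P\in W\}.
\]
By Leibniz's rule, $V_j$ is a $K$-subspace, and $\Du^j(fP)\equiv f\Du^jP \pmod W$ for $f\in K$ and $P\in V_j$. In other words, the map
\begin{equation}\label{linear}
V_j\longrightarrow V/W,\qquad P\longmapsto\Du^jP,
\end{equation}
is $K$-linear. Its kernel is $V_{j+1}$. Thus $\dim V_r\ge L(m)-r\rho>0$ by \eqref{count}.

\smallskip\noindent\textbf{Step 2}: its height.
Call an element of $K$ \emph{small} if its height is $O(\Delta(G))$, and call a vector or polynomial small if its coefficients are. The implied constants in this step do not depend on $c$. By \eqref{gamma}, $\Du$ takes small elements of $V$ to small elements. Cramer's rule shows that a linear system of bounded size with small coefficients has a small solution if it has any solution, and a small basis of solutions if it is homogeneous.

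We show by induction that $V_j$ has a small basis for $j\le r$. For $V_0$, take the monomials. Let $P_1,\dots,P_s$ be a small basis of $V_j$. By the linearity of \eqref{linear}, $\sum f_\nu P_\nu$ lies in $V_{j+1}$ exactly when
\[
\sum_\nu f_\nu\,\Du^jP_\nu=QG+R\,\Du G
\]
for some $Q,R$ of degree at most $m-e$. This is a homogeneous linear system with small coefficients, whose unknowns are the $f_\nu$ and the coefficients of $Q$ and $R$. So $V_{j+1}$ is spanned by small polynomials.

We may therefore fix a small nonzero $P\in V_r$, and then small polynomials $Q_j,R_j$ with
\begin{equation}\label{ideal}
\Du^jP=Q_jG+R_j\,\Du G\qquad(0\le j<r).
\end{equation}
As $\Delta(P)\ll\Delta(G)$, Lemma \ref{borel} applies to $P$ when $c$ is large. It gives $P(\bfu)\ne0$.

\smallskip\noindent\textbf{Step 3}: counting multiple zeros.
Let $T$ consist of $S$, the zeros of $\omega$, and the zeros and poles of the nonzero coefficients of $G$ and of all $Q_j$ and $R_j$. Then $|T|\ll\Delta(G)$. Write $\lambda_\p=\lambda_\p(G,\bfu)$, and let $\p\notin T$ satisfy $\lambda_\p\ge2$.

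Since $v_\p(G(\bfu))=\lambda_\p$ and $v_\p(\omega)=0$, both $G(\bfu)$ and $G(\bfu)'$ vanish at $\p$. Evaluating \eqref{ideal} at $\bfu$, we see that $P(\bfu)$ and its first $r-1$ derivatives vanish at $\p$. By \eqref{order}, this forces $v_\p(P(\bfu))\ge r$. The total number of zeros of $P(\bfu)$ is
\[
h(P(\bfu))\le m\,h(1,u_1,\dots,u_n)+\tilde h(P)\le nmH(\bfu)+O(\Delta(G)).
\]
By the choice of $r$, it follows that
\[
\#\{\p:\lambda_\p\ge2\}\le\frac{h(P(\bfu))}r+|T|\le\frac{\epsilon}{L(e)}H(\bfu)+O(\Delta(G)).
\]
Finally, $G$ has $M\le L(e)$ terms, so Lemma \ref{borel} yields
\[
E(G,\bfu)\le M\cdot\#\{\p:\lambda_\p\ge2\}+\sum_\p(\lambda_\p-M+1)^+\le\epsilon H(\bfu)+O(\Delta(G)).\qedhere
\]
\end{proof}

\subsection{Degenerate tuples}
We now replace nondegeneracy by regularity.

\begin{theorem}\label{excess}
For $n,d\ge1$ and $\epsilon>0$ there are positive integers $\ell$ and $c$ with the following property. Let $G\in K[\bfx^{\pm1}]$ be nonzero of size at most $d$, and let $\bfu\in(\OS^*)^n$ be $\ell$-regular for $G$. If $H(\bfu)>c\Delta(G)$, then $G(\bfu)\ne0$ and
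\[
E(G,\bfu)\le\epsilon H(\bfu).
\]
\end{theorem}

\begin{proof}
We use induction on $n$. We shall take $\ell\ge(2d+1)^{n-1}$, so $G$ is squarefree by Lemma \ref{inherit}(a). Let $c_1$ be the constant of Theorem \ref{key} for $(n,d,\epsilon/2)$. If $\bfu$ is not $c_1$-degenerate for $G$, that theorem gives the result as soon as $c\ge2c_1/\epsilon$.

So suppose that $h(\bfu^\bfb)\le c_1\Delta(G)$ with $0<\|\bfb\|\le c_1$. We may divide $\bfb$ by the greatest common divisor of its entries. For $n=1$ we get $H(\bfu)\le c_1\Delta(G)$, which is excluded if $c\ge c_1$.

Let $n\ge2$. For each of the finitely many possible $\bfb$, fix $U\in\GL_n(\ZZ)$ with last row $\bfb$. Take as new coordinates $\bfy$ the monomials in $\bfx$ whose exponents are the rows of $U$. Write $G(\bfx)=F(\bfy)$, and let $\bfw\in(\OS^*)^n$ be the value of $\bfy$ at $\bfu$, so that $w_n=\bfu^\bfb$. Then $F$ has the same coefficients as $G$, and the sum $F(\bfw)$ has the same terms as $G(\bfu)$. Also $G(\bfx t^\bfa)=F(\bfy t^{U\bfa})$. Let $\kappa$ be $n$ times the largest absolute value of an entry of any of the matrices $U^{\pm1}$. Then $F$ has size at most $\kappa d$, the tuple $\bfw$ is $(\ell/\kappa)$-regular for $F$, and
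\[
\kappa^{-1}H(\bfu)\le H(\bfw)\le\kappa H(\bfu).
\]

Let $\ell_2$ and $c_2$ be given by the induction hypothesis for $(n-1,\kappa d,\epsilon/(2\kappa))$, and put
\[
\ell=\kappa\max\{\ell_2,(2\kappa d+1)^{n-1}\}.
\]
By Lemma \ref{inherit}(b), $\hat\bfw$ is $\ell_2$-regular for $F_1=F(\hat\bfy,w_n)\neq 0$. Since $h(w_n)\le c_1\Delta(G)$, we have $\Delta(F_1)\ll\Delta(G)$. For large $c$, therefore, $H(\bfw)$ exceeds both $h(w_n)$ and $c_2\Delta(F_1)$. Then $H(\hat\bfw)=H(\bfw)$, and the induction hypothesis gives
\[
G(\bfu)=F_1(\hat\bfw)\ne0,\qquad E(F_1,\hat\bfw)\le\frac{\epsilon}{2\kappa}H(\bfw)\le\frac\epsilon2H(\bfu).
\]

It remains to compare $E(F,\bfw)$ with $E(F_1,\hat\bfw)$. Write $F=\sum\alpha_\bfi\bfy^\bfi$ and $F_1=\sum\beta_\bfj\hat\bfy^\bfj$. For $\bfi\in I_F$, the ratio
\[
\theta_\bfi=\frac{\beta_{\hat\bfi}\hat\bfw^{\hat\bfi}}{\alpha_\bfi\bfw^\bfi}=\frac{\beta_{\hat\bfi}}{\alpha_\bfi w_n^{i_n}}
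\]
is nonzero by Lemma \ref{inherit}(b), and $h(\theta_\bfi)\ll\Delta(G)$. If $\bfi$ minimizes $v_\p(\alpha_\bfi\bfw^\bfi)$, then $\lambda_\p(F,\bfw)\le\lambda_\p(F_1,\hat\bfw)+v_\p(\theta_\bfi)$. Consequently
\[
E(G,\bfu)=E(F,\bfw)\le E(F_1,\hat\bfw)+\sum_{\bfi\in I_F}h(\theta_\bfi)\le\frac\epsilon2H(\bfu)+O(\Delta(G)).
\]
The implied constant does not depend on $c$, so the right side is at most $\epsilon H(\bfu)$ for large $c$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\ell$ and $c$ from Theorem \ref{excess} for $(n,d,\epsilon/2)$, and let $c_0=\max\{c,\lceil2(n+4)/\epsilon\rceil\}$.

Lemma \ref{proper} gives $\Phi\ne0$ and (Z4), while (Z1) and (Z3) are clear from \eqref{Phi}. In \eqref{Phi} we have $e\le2d\|\bfa\|$ and $\deg g_j\le d$, and for $e\ge1$ the discriminant is a form of degree $2e-2$ in the $g_j$. Thus $\deg\Phi_\bfa\le6d^2\|\bfa\|$, which gives (Z2).

Let $\bfu\in(\OS^*)^n\setminus Z$, and suppose that (i) fails. Then $\bfu$ is $\ell$-regular for $G$, so Theorem \ref{excess} and the choice of $c_0$ give $G(\bfu)\ne0$ and
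\begin{equation}\label{final}
E(G,\bfu)+(n+4)\Delta(G)\le\epsilon H(\bfu).
\end{equation}
Write $\lambda_\p=\lambda_\p(G,\bfu)$. For $\p\notin S$ we have
\begin{equation}\label{outside}
v_\p(G(\bfu))=\lambda_\p+v_\p(G).
\end{equation}
If $\alpha$ is any nonzero coefficient of $G$, then $v_\p(G)\le v_\p^0(\alpha)$, and so
\[
N_S(G(\bfu))-N_S^{(1)}(G(\bfu))\le E(G,\bfu)+h(\alpha)\le\epsilon H(\bfu).
\]
This is (a).

Under the hypothesis of (b), the monomials $1,x_1^d,\dots,x_n^d$ all occur in $G$. Keeping only these $n+1$ terms in \eqref{sumlambda}, we obtain
\[
\sum_\p\lambda_\p\ge d\,h(1,u_1,\dots,u_n)-(n+1)\tilde h(G).
\]
Exactly $\sum_\p\lambda_\p-E(G,\bfu)$ points have $\lambda_\p\ge1$. At most $|S|+\tilde h(G)\le3\Delta(G)$ of them lie in $S$ or have $v_\p(G)<0$. By \eqref{outside}, the others are zeros of $G(\bfu)$. Hence, by \eqref{final},
\[
N_S^{(1)}(G(\bfu))\ge d\,h(1,u_1,\dots,u_n)-\epsilon H(\bfu)\ge d(1-\epsilon)\,h(1,u_1,\dots,u_n).
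\]
This is (b). \qed

\section{Proof of Theorem \ref{toric}}\label{sec:toric}

We may assume that $D\ne0$. Since $D+D_0$ has normal crossings, $D$ is reduced. It also avoids the torus-fixed points, because $n$ components of $D_0$ already meet at each of them. Let $G=\sum\alpha_\bfi\bfx^\bfi$ be a squarefree Laurent polynomial defining $D\cap\Gm^n$. We first show that $\lambda_\p(G,\cdot)$ is a Weil function for $D$ on the torus.

As in \cite{Levin,GNSW}, we use the covering of $X$ by the charts $X_\sigma\cong\mathbb A^n$ attached to the maximal cones of its fan; see \cite[Example 1.2.21 and Theorem 3.1.19]{CLS}. The coordinates of $X_\sigma$ are monomials in $\bfx$ whose exponents form a basis of $\ZZ^n$, and its origin is a fixed point. So $D\cap X_\sigma$ is defined by a polynomial $f_\sigma$ in these coordinates with constant term $1$.

The quotient $G/f_\sigma$ is a unit of $K[\bfx^{\pm1}]$, that is, a single term. Hence the functions $s_\bfi=\alpha_\bfi\bfx^\bfi/G$, for $\bfi\in I_G$, are precisely the terms of $f_\sigma$ divided by $f_\sigma$. They are thus sections of $\mathcal O_X(D)$ over $X_\sigma$, and one of them is the generator $1/f_\sigma$. As this holds for every $\sigma$, the $s_\bfi$ are global sections that generate $\mathcal O_X(D)$. They define a morphism from $X$ to projective space. Since $\sum_\bfi s_\bfi=1$, the hyperplane on which the coordinates sum to zero pulls back to $D$. By \eqref{weil} we may take
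\[
\lambda_{D,\p}(P)=\lambda_\p(G,\bfu)\qquad\text{for }P=\bfu\in\Gm^n(K)\setminus D.
\]
It follows that
\begin{equation}\label{defect}
h_D(P)-N^{(1)}_{D,S}(P)\le E(G,\bfu)+|S|+O(1).
\end{equation}

Next choose a very ample divisor $B$ such that each $x_j$ is a quotient of two sections of $\mathcal O_X(B)$. Then $H(\bfu)\le h_B(P)+O(1)$ away from the zeros of the denominators. As $A$ is big, $h_B\le\kappa h_A+O(1)$ outside a proper closed subset, for some $\kappa>0$ \cite[Proposition 10.11]{Vojta}. So there is a proper closed subset $Z_A\subset X$ with
\begin{equation}\label{big}
H(\bfu)\le\kappa h_A(P)+O(1)\qquad\text{for }P=\bfu\in\Gm^n(K)\setminus Z_A.
\end{equation}

Take $\ell$ and $c$ from Theorem \ref{excess} for $n$, the size of $G$, and $\epsilon/\kappa$. Let $Z$ be the union of $Z_A$, $D$, $D_0$, and the zero loci in $\Gm^n$ of the $\Phi_\bfa$ with $0<\|\bfa\|\le\ell$. By Lemma \ref{proper}, this is a proper closed subset of $X$. It depends only on $X$, $D$, $A$ and $\epsilon$.

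Let $P=\bfu\in\Gm^n(\OS)\setminus Z$. If $H(\bfu)>c\Delta(G)$, then $E(G,\bfu)\le(\epsilon/\kappa)H(\bfu)$ by Theorem \ref{excess}. Otherwise $H(\bfu)$ is bounded independently of $P$, and so is $E(G,\bfu)$ by \eqref{sumlambda}. In both cases \eqref{big} gives
\[
E(G,\bfu)\le\frac\epsilon\kappa H(\bfu)+O(1)\le\epsilon h_A(P)+O(1).
\]
Together with \eqref{defect}, this proves the theorem. \qed

\end{document}
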